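\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the zero-one law for one-dimensional random walks
in dynamic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orenshtein and dos Santos showed that a nearest-neighbour random walk on $\Z$
in a space-time stationary, spatially ergodic and mildly elliptic environment
does not explode, and is almost surely transient to the right, almost surely
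transient to the left, or almost surely recurrent. We derive the whole theorem,
non-explosion included, from one pathwise inequality between the walks started
at $0$ and at $1$. The two sides of the inequality have the same mean, which
forces the lifetime and the direction of the walk to be translation invariant.
As a complement, we show that the ellipticity assumption holds automatically
when the jump rates are positive and locally integrable in time.

\medskip
\noindent {\it MSC} 2020. Primary 60F20, 60K37; Secondary 82C41.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{s:intro}

A random walk in a dynamic random environment (RWDRE) jumps at rates that are
random functions of position and time. Even on $\Z$, its limit theorems usually
depend on quantitative mixing or on special features of the environment;
see e.g.\ \cite{HKT20}, \cite{CP26} and the references there.
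Whether the direction of escape is deterministic is a more qualitative question.
For static planar environments it was studied in \cite{ZM01}, \cite{Ze07},
and for excited random walks in \cite{ABO16}.

For nearest-neighbour RWDRE on $\Z$, the question was answered by Orenshtein and
dos Santos \cite{OdS16}, with no mixing assumption. Theirs is the only earlier
proof known to us. It couples the walks from all starting points so that they
cannot cross, and then proceeds through three lemmas, which deal in turn with
excursions from the origin, with explosion, and with one-sided bounds on the range.

In this note we keep the coupling and replace the three lemmas by a single
inequality. We attach to each path a bounded number recording when it ends and in
which direction. This number is monotone in the starting point, whether or not the
paths explode. By spatial stationarity and ergodicity it is therefore
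deterministic, and so is the lifetime. By stationarity in time, a deterministic
lifetime must be infinite.

The coupling is a graphical construction in the style of Harris \cite{Ha78}.
Its use for this problem, together with spatial ergodicity, is due to \cite{OdS16}.
The fact that a monotone stationary sequence is constant is classical, and
non-crossing has been combined with ergodicity to study the directions of other
coalescing walks, cf.\ \cite{CK19}. Our contribution is the comparison of lifetime
and direction together (Lemma~\ref{l:compare}) and the proof that results from it.

Section~\ref{s:results} recalls the model and the theorem.
Section~\ref{s:discussion} compares the two proofs and describes a class of
examples. The coupling is set up in Section~\ref{s:construction}, and the theorem
is proved in Section~\ref{s:proof}. Section~\ref{s:examples}, which is not needed
for that proof, verifies the assumptions for the examples.

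%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model, assumptions and results}
\label{s:results}

The \emph{environment} is a random family
$\omega=(\omega^\pm_t(x))_{x\in\Z,\,t\ge0}$ of numbers in $[0,\infty)$,
right-continuous in $t$ for each $x$. Given $\omega$, the walk $X$ is the
right-continuous Markov jump process that, at time $t$, moves from $y$ to $y\pm1$
at rate $\omega^\pm_t(y)$. It is defined up to its \emph{lifetime}
$\tau_\Delta\in(0,\infty]$, the limit of its jump times; we set
$\tau_\Delta=\infty$ if there are only finitely many jumps. The walk
\emph{explodes} if $\tau_\Delta<\infty$. For the walk started at $x$, we write
$P^\omega_x$ for its law given $\omega$, and $\PP_x$ for the joint law of $\omega$
and $X$. Translations act by
$(\theta^z_s\omega)^\pm_t(x):=\omega^\pm_{s+t}(z+x)$, and we abbreviate
$\theta^z:=\theta^z_0$, $\theta_s:=\theta^0_s$.

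The assumptions are those of \cite{OdS16}.

\medskip
\noindent\textbf{(SE):} The law of $\omega$ is invariant under $\theta^z_s$ for all
$z\in\Z$, $s\ge0$, and is ergodic under the spatial shift $\theta^1$.

\medskip
\noindent\textbf{(EL):} $\PP_0$-almost surely,
\begin{equation}\label{e:EL}
\liminf_{t\uparrow\tau_\Delta}X_t\in\{-\infty,\infty\}
\quad\text{and}\quad
\limsup_{t\uparrow\tau_\Delta}X_t\in\{-\infty,\infty\}.
\end{equation}

The rates are not assumed to be positive, bounded or locally integrable.
The result we reprove is the following.

\begin{theorem}[{\cite[Theorem 2.1]{OdS16}}]\label{thm:main}
Under (SE) and (EL), $\PP_0(\tau_\Delta=\infty)=1$, and one of the following
events has $\PP_0$-probability one:
\begin{enumerate}
\item $\{\lim_{t\to\infty}X_t=\infty\}$;
\item $\{\lim_{t\to\infty}X_t=-\infty\}$;
\item $\{\liminf_{t\to\infty}X_t=-\infty,\ \limsup_{t\to\infty}X_t=\infty\}$.
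\end{enumerate}
\end{theorem}

As noted in \cite[Corollary 2.2]{OdS16}, only the third case is possible when
$X$ and $-X$ have the same law under $\PP_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and discussion}
\label{s:discussion}

The proof in \cite{OdS16} is organised around the event that the walk never visits
$-1$. If this event has positive probability, Birkhoff's theorem supplies a path
that bounds the walk from below. If it has probability zero, one shows that it
also has quenched probability zero from all starting times simultaneously, by a
continuity estimate, and then applies the strong Markov property at the successive
returns to the origin. Both cases need non-explosion, which is proved separately by
trapping the walk between sites that emit no arrows during a short time interval.

The proof below has none of these steps. Once the coupling is in place, it uses no
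stopping times and no estimates, and it appeals to ergodicity once.
Stationarity in time is also used once, to show that a lifetime already known to
be deterministic is infinite. It cannot be dropped there: the rates
$\omega^\pm_t(x)=(1-t)^{-1}$ for $t<1$, and $\omega^\pm_t(x)=1$ for $t\ge1$,
satisfy all the other hypotheses and give $\tau_\Delta=1$.

Since (EL) is a condition on the walk, it is useful to have a criterion for it in
terms of the environment.

\begin{example}\label{ex:main}
Let $\omega$ be any environment satisfying (SE) such that, almost surely,
\begin{equation}\label{e:positive}
\omega^+_0(0)>0,\qquad \omega^-_0(0)>0,\qquad
\int_0^1\bigl(\omega^+_t(0)+\omega^-_t(0)\bigr)\,dt<\infty.
\end{equation}
\end{example}

\begin{theorem}\label{thm:examples}
Every environment in Example~\ref{ex:main} satisfies (EL).
\end{theorem}

This contains \cite[Theorem 3.2]{OdS16}, where the rates at each site are positive
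functions of a stationary, irreducible, positive recurrent Markov chain on a
countable set, and the chains at different sites are i.i.d. Indeed, such a chain
visits finitely many states during $[0,1]$, so \eqref{e:positive} holds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graphical construction}
\label{s:construction}

This section sets up the coupling of \cite[Section 4]{OdS16} and proves the
properties we need.

Let $\Pi=(\Pi^\pm_x)_{x\in\Z}$ be independent Poisson point processes of unit
intensity on $(0,\infty)^2$, independent of $\omega$, and let $\hP$ be the law of
$(\omega,\Pi)$. For each point $(t,u)$ of $\Pi^\pm_x$ with $u<\omega^\pm_t(x)$,
place an arrow from $x$ to $x\pm1$ at time $t$. Let $X^{x,s}$ be the path that is at
$x$ at time $s$ and thereafter always follows the next arrow leaving its current
site.\footnote{This makes sense even if the rates are not locally integrable.
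Fix $\omega$ and $x$. By right-continuity, every $r\ge0$ begins an interval $[r,r')$
on which the rates at $x$ are bounded. Countably many of these intervals cover
$[0,\infty)$, since the lower limit topology is Lindel\"of, and a.s.\ each of those
contains finitely many arrows leaving $x$.}
Let $\tau^{x,s}\in(s,\infty]$ be the limit of its jump times, with the same
convention as before, and write $X^x:=X^{x,0}$, $\tau^x:=\tau^{x,0}$.
Given $\omega$, the arrows form independent Poisson processes with intensities
$\omega^\pm_t(x)\,dt$, so $X^x$ has conditional law $P^\omega_x$.
We take $X=X^0$ and $\tau_\Delta=\tau^0$.

Let $\theta^z_s$ act on $\Pi$ as well, by shifting sites and times.
Under (SE), $\hP$ is invariant under every $\theta^z_s$. It is also ergodic under
$\theta^1$, because $\Pi$ is i.i.d.\ in $x$, hence mixing, and the product of an
ergodic system with a mixing one is ergodic. (For product events, each correlation
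is a Ces\`aro convergent sequence times a convergent one, and it suffices to test
ergodicity on such events \cite[Theorem 1.17]{Wa82}.)

\begin{lemma}\label{l:order}
Almost surely, if $x\le y$ and $s\le t<\tau^{x,s}\wedge\tau^{y,s}$, then
$X^{x,s}_t\le X^{y,s}_t$.
\end{lemma}

\begin{proof}
Almost surely no two arrows occur at the same time. Up to time $t$, the difference
$X^{y,s}-X^{x,s}$ therefore changes by finitely many steps of size one.
If it reaches $0$ it stays there, as the two paths then follow the same arrows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}
\label{s:proof}

Define the \emph{direction} of $X^x$ by $D^x:=\pm1$ if $X^x_t\to\pm\infty$ as
$t\uparrow\tau^x$, and $D^x:=0$ otherwise. With $e^{-\infty}:=0$, put
\begin{equation}\label{e:F}
F^x:=D^x\bigl(1+e^{-\tau^x}\bigr)\in[-2,2].
\end{equation}
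This number ranks the possible fates of a path from left to right: early escape to
$-\infty$, late escape to $-\infty$, no direction, late escape to $\infty$, early
escape to $\infty$. Paths that do not cross respect the ranking:

\begin{lemma}\label{l:compare}
Assume (SE) and (EL). Almost surely $F^0\le F^1$, with equality only if
$(\tau^0,D^0)=(\tau^1,D^1)$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $(\tau^1,D^1)=(\tau^0,D^0)\circ\theta^1$, so $\hE[F^1-F^0]=0$.
By Lemma~\ref{l:compare}, $F^0=F^1$ a.s., and the pair $(\tau^0,D^0)$ is a.s.\
invariant under $\theta^1$. By ergodicity it is a.s.\ equal to a constant $(c,d)$,
where $c\in(0,\infty]$.

Fix $s\in(0,c)$. By stationarity, a.s.\ $\tau^{y,s}=s+c$ for all $y\in\Z$.
From time $s$ on, $X^0$ is one of the paths $X^{y,s}$.
Hence $c=s+c$, that is, $c=\infty$.

The values $d=1$ and $d=-1$ give cases 1 and 2. If $d=0$, then a.s.\
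$\liminf_t X_t\ne\infty$ and $\limsup_t X_t\ne-\infty$, which by (EL) is case 3.
\end{proof}

\subsection{Proof of Lemma~\ref{l:compare}}

\begin{proof}
Almost surely, $X^0_t\le X^1_t$ for $t<\tau^0\wedge\tau^1$ by Lemma~\ref{l:order},
and both paths satisfy \eqref{e:EL} by stationarity.

If $\tau^0=\tau^1$, then $D^0=1$ forces $D^1=1$, and $D^1=-1$ forces $D^0=-1$.
Thus $D^0\le D^1$, and the claim follows.

If $\tau^0<\tau^1$, then $X^1$ makes finitely many jumps during $[0,\tau^0]$,
so $X^0$ is bounded above. By \eqref{e:EL}, $D^0=-1$, whence
\[
F^0=-\bigl(1+e^{-\tau^0}\bigr)<-\bigl(1+e^{-\tau^1}\bigr)\le F^1 .
\]

If $\tau^1<\tau^0$, then in the same way $X^1$ is bounded below, $D^1=1$, and
\[
F^1=1+e^{-\tau^1}>1+e^{-\tau^0}\ge F^0. \qedhere
\]
\end{proof}

\begin{remark}\label{r:weak}
In the lemma, \eqref{e:EL} was applied only to paths with a finite lifetime.
So if (SE) holds, and \eqref{e:EL} holds a.s.\ on the event
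$\{\tau_\Delta<\infty\}$, then it is still true that $\tau_\Delta=\infty$ a.s.\
and that $D^0$ is a.s.\ constant.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:examples}}
\label{s:examples}

Here we combine monotonicity with L\'evy's zero-one law. This is a familiar
device; see e.g.\ \cite{Go20} for its use with i.i.d.\ monotone maps of the line.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
By \eqref{e:positive} and stationarity, a.s.\ finitely many arrows leave each site
in each bounded time interval. An exploding path thus visits every site finitely
many times and, having nearest-neighbour steps, tends to $\infty$ or to $-\infty$.
By Remark~\ref{r:weak}, there is a.s.\ no explosion.

The hypotheses are invariant under reflection, so it is enough to prove that
$L:=\liminf_{t\to\infty}X_t$ is a.s.\ infinite. The events
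$\{\liminf_t X^x_t>-\infty\}$ increase with $x$ and have equal probabilities.
They therefore coincide a.s., and by ergodicity their probability is $0$ or $1$.
We may thus assume that $L>-\infty$ a.s., and must show that $L=\infty$ a.s.

We claim that, with $t$ running through the integers,
\begin{equation}\label{e:inprob}
\lim_{t\to\infty}\hP(X_t\le n)=0\qquad\text{for every }n\in\Z .
\end{equation}
This is sufficient. Indeed, on $\{X_t>n\}$ the walk stays at or above $X^{n,t}$
after time $t$, and the lower limit of $X^{n,t}$ is distributed as $L+n$.
Hence, for every $k\in\Z$,
\[
\hP(L\le k)\le\hP(X_t\le n)+\hP(L\le k-n).
\]
Letting $t\to\infty$ and then $n\to\infty$ gives $\hP(L\le k)=0$.

To prove \eqref{e:inprob}, fix an integer $k\le n$ and set
\[
q(\omega):=P^\omega_n(X_s<k\text{ for some }s\ge0).
\]
By \eqref{e:positive}, stationarity and right-continuity, the rates at the sites
$k,\dots,n$ are a.s.\ bounded away from $0$ and $\infty$ on some initial time
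interval. The first $n-k+1$ jumps from $n$ are then all to the left with positive
probability, so $q>0$ a.s.

The events $B_t:=\{X_s\ge k\text{ for all }s\ge t\}$ increase to $B:=\{L\ge k\}$.
Let $\mathcal F_t:=\sigma(\omega,(X_s)_{s\le t})$ and
$Z_t:=\hP(B_t^c\mid\mathcal F_t)$. By L\'evy's zero-one law,
$\hP(B^c\mid\mathcal F_t)\to\one_{B^c}$ a.s., so that
\[
\hE[Z_t\one_B]\le\hP(B\setminus B_t)
+\hE\bigl[\hP(B^c\mid\mathcal F_t)\one_B\bigr]\longrightarrow0 .
\]
On the other hand, the Markov property at time $t$ and Lemma~\ref{l:order} give
$Z_t\ge q(\theta_t\omega)$ a.s.\ on $\{X_t\le n\}$. Since $q(\theta_t\omega)$ is
distributed as $q$, we obtain for every $\varepsilon>0$
\[
\hP(X_t\le n)\le\hP(L<k)+\hP(q<\varepsilon)+\varepsilon^{-1}\,\hE[Z_t\one_B].
\]
Letting $t\to\infty$, then $\varepsilon\downarrow0$, and finally $k\to-\infty$
proves \eqref{e:inprob}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
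\begin{thebibliography}{99}

\bibitem{ABO16}
G.~Amir, N.~Berger and T.~Orenshtein,
Zero-one law for directional transience of one dimensional excited random walks,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{52} (2016), 47--57.

\bibitem{CK19}
J.~Chaika and A.~Krishnan,
Stationary coalescing walks on the lattice,
\emph{Probab. Theory Related Fields} \textbf{175} (2019); arXiv:1612.00434.

\bibitem{CP26}
G.~Conchon-Kerjan and T.~Palaniappan,
Law of large numbers for a random walk on dynamic environments with drift,
arXiv:2605.26869 (2026).

\bibitem{Go20}
A.~Gordenko,
Random dynamical systems on a real line,
arXiv:2009.14686 (2020).

\bibitem{Ha78}
T.~E.~Harris,
Additive set-valued Markov processes and graphical methods,
\emph{Ann. Probab.} \textbf{6} (1978), 355--378.

\bibitem{HKT20}
M.~R.~Hil\'ario, D.~Kious and A.~Teixeira,
Random walk on the simple symmetric exclusion process,
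\emph{Comm. Math. Phys.} \textbf{379} (2020), 61--101.

\bibitem{OdS16}
T.~Orenshtein and R.~S.~dos Santos,
Zero-one law for directional transience of one-dimensional random walks in
dynamic random environments,
\emph{Electron. Commun. Probab.} \textbf{21} (2016), 1--11; arXiv:1507.03617.

\bibitem{Wa82}
P.~Walters,
\emph{An Introduction to Ergodic Theory},
Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{Ze07}
M.~P.~W.~Zerner,
The zero-one law for planar random walks in i.i.d.\ random environments revisited,
\emph{Electron. Commun. Probab.} \textbf{12} (2007), 326--335.

\bibitem{ZM01}
M.~P.~W.~Zerner and F.~Merkl,
A zero-one law for planar random walks in random environment,
\emph{Ann. Probab.} \textbf{29} (2001), 1716--1732.

\end{thebibliography}

\end{document}
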